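\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak approximation of Gaussian multiplicative chaos]{The sharp rate of weak convergence for approximations of subcritical Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in law of the total mass
$$
Z_\eps=\int_D e^{\gamma X_\eps(x)-\frac{\gamma^2}{2}\E X_\eps(x)^2}\,\sigma(\dd x),\qquad 0<\gamma<\sqrt{2d},
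$$
of a regularized Gaussian multiplicative chaos. Here $\sigma$ is a $d$-dimensional measure and $X_\eps$ approximates a log-correlated field at scale $\eps$. Our assumptions concern only the covariance of $X_\eps$. We show that the total variation and Wasserstein distances between $Z_\eps$ and its limit are at most of order
$$
\eps^{d-\gamma^2},\qquad \eps^{d/3}|\ln\eps|^{-1/2},\qquad \eps^{(2d-\gamma^2)^2/(8\gamma^2)}|\ln\eps|^{-3/2},
$$
according as $\gamma^2$ is smaller than, equal to, or larger than $2d/3$. We prove matching lower bounds, already in Kolmogorov distance, for a class of approximations that includes white noise cutoffs, Fourier truncation on the circle and circle averages of the Gaussian free field. We also show that the limit has a smooth density for every logarithmic covariance with a continuous remainder.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$ be compact and let $\sigma$ be a $d$-dimensional measure on $D$, such as Lebesgue measure on a cube or arc length on a circle. We consider a centred Gaussian field $X$ on a bounded domain $U\supset D$ with covariance
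\begin{equation}\label{eq:K}
K(x,y)=\ln\frac1{|x-y|}+g(x,y),\qquad g\in C(\overline U\times\overline U).
\end{equation}
For $0<\gamma<\sqrt{2d}$, the total mass of the Gaussian multiplicative chaos of $X$ is formally
$$
Z=\int_D e^{\gamma X(x)-\frac{\gamma^2}2\E X(x)^2}\,\sigma(\dd x).
$$
This variable was introduced by Kahane \cite{Kah}. It is the area of $D$ in Liouville quantum gravity \cite{DS} and the limiting partition function of logarithmic random energy models \cite{FB}.

Since $X$ is only a distribution, $Z$ is defined, and also simulated, through a cutoff. One replaces $X$ by a field $X_\eps$ that resolves the scales above $\eps$, for instance by mollifying $X$ or truncating a series, and sets
\begin{equation}\label{eq:Zeps}
Z_\eps=\int_D e^{\gamma X_\eps(x)-\frac{\gamma^2}2\E X_\eps(x)^2}\,\sigma(\dd x).
\end{equation}
We ask how far the law of $Z_\eps$ is from that of $Z$. The answer is given by the function
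\begin{equation}\label{eq:r}
r(\eps)=\frac{\eps^{\zeta}}{(1+\ln^+(1/\eps))^{\beta}},\qquad
(\zeta,\beta)=\begin{cases}
(d-\gamma^2,\ 0),&\gamma^2<2d/3,\\[2pt]
(d/3,\ 1/2),&\gamma^2=2d/3,\\[2pt]
\big(\frac{(2d-\gamma^2)^2}{8\gamma^2},\ 3/2\big),&\gamma^2>2d/3.
\end{cases}
\end{equation}
Write $d_{\mathrm K}$, $d_{\mathrm{TV}}$ and $d_{\mathrm W}$ for the Kolmogorov, total variation and $1$-Wasserstein distances between laws. Under two assumptions on the covariance of $X_\eps$, stated in Section \ref{sec:pre}, our main result is that
\begin{equation}\label{eq:main}
d_{\mathrm K}(Z_\eps,Z)\asymp d_{\mathrm{TV}}(Z_\eps,Z)\asymp d_{\mathrm W}(Z_\eps,Z)\asymp \E\ln Z_\eps-\E\ln Z\asymp r(\eps)
\end{equation}
as $\eps\to0$, in the whole subcritical phase. Here $\asymp$ means that the ratio is bounded above and below by positive constants. Every derivative of the density of $\ln Z_\eps$ also converges at the rate $r(\eps)$.

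For example, for circle averages of the planar free field with $\gamma=\sqrt{8/3}$, the exact order is $\eps^{1/12}|\ln\eps|^{-3/2}$. For Fourier truncation on the circle, \eqref{eq:main} gives the exact rate of convergence in the Fyodorov--Bouchaud formula \cite{FB,Remy}.

The convergence of $Z_\eps$, and the fact that the limit does not depend on the cutoff, are known in great generality \cite{Ber,JS,Kah,RV,Sha}. These theorems do not give a rate. If $\gamma^2<d$, a second moment computation for the usual martingale approximations gives $\E(Z-Z_\eps)^2=O(\eps^{d-\gamma^2})$. This yields $d_{\mathrm W}=O(\eps^{(d-\gamma^2)/2})$, and an error $O(\eps^{d-\gamma^2})$ for test functions with bounded second derivative. It gives no total variation bound, and it gives nothing for $\gamma^2\ge d$. Finite-size corrections for the random energy model and for polymers on trees were studied in the physics literature, see \cite{CD}. To our knowledge, the order of the distances in \eqref{eq:main} was not known for any $\gamma$. Smooth densities were known in special cases, such as when an independent lognormal factor can be split off (see \cite{RV}) or when the law is explicit \cite{Remy}. For imaginary chaos they were obtained by Malliavin calculus in \cite{AJJ}.

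Our starting point is to write the weak error as the pairing of the Hessian of the test functional with the difference of two covariances. For chaos this is Kahane's interpolation formula \cite{Kah}, on which the uniqueness theorems of \cite{JS,RV} rest. We use it as the corresponding trace formula is used for stochastic evolution equations \cite[Theorem 4.3]{KP}, where, together with smoothing estimates, it gives a weak order twice the strong one.

There are two obstacles. First, the Hessian cannot be bounded by its supremum, since that leads back to the second moment. We use its decay instead, through negative moments of the chaos with two insertions. These moments have a transition at $\gamma^2=2d/3$, which was predicted in \cite{Fyo} and, with the logarithmic factors, in \cite{Cao}. The exponents were proved by Wong \cite{Wong}, and exact asymptotics for the free field on the sphere by Baverez and Wong \cite{BW}. We need only the order of magnitude, but uniformly over regularized fields, and we prove it in that form. Second, total variation requires integration by parts, uniformly over measures that may be almost atomic. We obtain this from a dichotomy: in finitely many Gaussian directions, the logarithm of the mass has either a gradient bounded away from zero or a Hessian of high rank. Finally, the lower bound comes from hypercontractivity and the convex order.

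Section \ref{sec:pre} contains the notation, the assumptions and the results that we quote. In Section \ref{sec:est} we prove the two-point estimate (Theorem \ref{thm:two}) and the smoothing estimate (Theorem \ref{thm:smooth}). Section \ref{sec:rep} combines them with the error representation. The upper and lower bounds (Theorems \ref{thm:upper} and \ref{thm:lower}) are proved in Section \ref{sec:conv}, which ends with examples.

\section{Preliminaries}\label{sec:pre}

We assume that $\sigma$ has support $D$ and that, for some real $d>0$ and $A\ge1$, closed balls satisfy
\begin{equation}\label{eq:reg}
A^{-1}\rho^d\le\sigma(B(x,\rho))\le A\rho^d,\qquad x\in D,\ 0<\rho\le1.
\end{equation}
We fix $0<\gamma<\sqrt{2d}$ and set
$$
\mu=\frac{3\gamma}2-\frac d\gamma,\qquad \mu_+=\max(\mu,0),\qquad q_*=\frac{\mu_+}{\gamma},\qquad \Lambda_\eps(x,y)=\ln\frac1{|x-y|\vee\eps}.
$$
The three cases in \eqref{eq:r} are $\mu<0$, $\mu=0$ and $\mu>0$. One checks that
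\begin{equation}\label{eq:exp}
\zeta=d-\gamma^2+\mu_+^2/2\in(0,d),\qquad 0\le q_*<1.
\end{equation}
The positive constants $c,C$ may change from line to line. They never depend on the scales $\eps,\delta,\rho$, on $N$, or on the points $x,y$.

By a \emph{field} we mean a process $Y(x)=\sum_i\omega_ih_i(x)$, where the $\omega_i$ are independent standard normal variables and $h:D\to\ell^2$ is bounded and Borel. Its covariance is $C_Y(x,y)=(h(x),h(y))$. Every continuous covariance on $D$ arises in this way. We write
$$
M_Y(\dd x)=e^{\gamma Y(x)-\frac{\gamma^2}2C_Y(x,x)}\sigma(\dd x),\qquad Z_Y=M_Y(D).
$$
By Jensen's inequality, $Z_Y$ has moments of all real orders. By the Cameron--Martin theorem, weighting $\PP$ in proportion to $e^{\gamma Y(x)}$ has the effect of multiplying $M_Y$ by $e^{\gamma^2C_Y(x,\cdot)}$. Hence, with
$$
Z_Y^{x,y}=\int_De^{\gamma^2(C_Y(x,z)+C_Y(y,z))}M_Y(\dd z),
$$
we have, for bounded $f$ and for $\psi$ of at most polynomial growth at $0$ and $\infty$,
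\begin{equation}\label{eq:CM}
\E\Big[\psi(Z_Y)\iint f\,\dd M_Y\dd M_Y\Big]=\iint f(x,y)\,e^{\gamma^2C_Y(x,y)}\,\E\psi(Z_Y^{x,y})\,\sigma(\dd x)\sigma(\dd y).
\end{equation}

For $0<\eps\le1$ we call $Y$ an \emph{$\eps$-field} if
\begin{equation}\label{eq:field}
|C_Y-\Lambda_\eps|\le C\quad\text{on }D\times D.
\end{equation}
For a family of such fields the bound is understood to be uniform. The constants in our estimates depend on an $\eps$-field only through this bound. We also set
$$
\eta(Y)=\sup_{x\in D}\int_D|C_Y(x,y)-K(x,y)|\,\sigma(\dd y).
$$
If the $Y_\eps$ are $\eps$-fields whose covariances converge to $K$ uniformly away from the diagonal, then $\eta(Y_\eps)\to0$. This follows from \eqref{eq:reg}, because $|C_{Y_\eps}-K|\le C(1+|\Lambda_0|)$.

Let $X_\eps$, $0<\eps\le\eps_0$, be the approximating fields. We write $K_\eps$ for the covariance of $X_\eps$ and $M_\eps=M_{X_\eps}$. No coupling with $X$ is required. The upper bound uses the following consistency condition.

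\begin{hypothesis}\label{hyp:1}
The $X_\eps$ are $\eps$-fields, and there is $a>\zeta$ such that
$$
|K_\eps(x,y)-K(x,y)|\le C\Big(\frac{\eps}{|x-y|}\Big)^a,\qquad |x-y|\ge\eps.
$$
\end{hypothesis}

For the lower bound we require in addition that the cutoff only removes randomness, up to a negligible error.

\begin{hypothesis}\label{hyp:2}
We have $K-K_\eps=\Delta_\eps+R_\eps$, where $\Delta_\eps$ is a symmetric kernel that is positive semidefinite on $L^2(\sigma)$, and $\sup|R_\eps|\le C\eps^a$.
\end{hypothesis}

The next result, which is \cite[Theorem 1.1 and Lemma 3.5]{Ber}, serves as the definition of $Z$.

\begin{proposition}\label{prop:Z}
Let $\theta$ be a probability measure on the closed unit ball with $\sup_{|x|\le5}\int|\ln|x-y||\,\theta(\dd y)<\infty$, and let $\theta_\delta$ be its image under $x\mapsto\delta x$. For small $\delta$, the $X*\theta_\delta$ are $\delta$-fields, and their covariances converge to $K$ uniformly away from the diagonal. Moreover $Z_{X*\theta_\delta}$ converges in $L^1$ to a limit $Z$ that does not depend on $\theta$.
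\end{proposition}

In particular, $K$ is positive semidefinite on $L^2(\sigma)$. We use Kahane's convexity inequality \cite{Kah} in the following form, obtained by adding to $Y'$ an independent normal variable of variance $c_0$.

\begin{proposition}\label{prop:kahane}
Let $O\subset D$ be a Borel set with $\sigma(O)>0$, and let $w$ be bounded above and away from zero on $O$. Suppose that $C_Y\le C_{Y'}+c_0$ on $O\times O$, where $c_0\ge0$. Then, for $p<0$,
$$
\E\Big(\int_Ow\,\dd M_Y\Big)^p\le e^{c_0\gamma^2p(p-1)/2}\,\E\Big(\int_Ow\,\dd M_{Y'}\Big)^p.
$$
For $0<p<1$ the reverse inequality holds.
\end{proposition}

Finally, we recall the ballot estimates; see \cite[Appendix A]{Shi}.

\begin{proposition}\label{prop:ballot}
Let $S$ be a random walk with $S_0=0$ and centred normal steps of variance $b>0$, and let $\overline S_N=\max_{0\le j\le N}S_j$. For $N\ge0$ and $u,v\ge0$,
\begin{align}
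\PP(\overline S_N\le u)&\le C(1+u)(1+N)^{-1/2},\label{eq:b1}\\
\PP(\overline S_N\le u,\ S_N\ge u-v)&\le C(1+u)(1+v)^2(1+N)^{-3/2}.\label{eq:b2}
\end{align}
For $u=0$ and $v=1$, both inequalities can be reversed with another constant.
\end{proposition}

\section{Moment and smoothing estimates}\label{sec:est}

Near two close insertions, the chaos behaves like an exponential functional of a random walk with drift $\mu$. The order of its negative moments is classical, and we include the short proof.

\begin{lemma}\label{lem:walk}
Let $S$ be as in Proposition \ref{prop:ballot}, and let $\Sigma_N=\sum_{j=0}^Ne^{\gamma(S_j+\mu bj)}$. For $q>q_*$,
$$
\E\,\Sigma_N^{-q}\asymp(1+N)^{-\beta}e^{-\mu_+^2bN/2}.
$$
\end{lemma}

\begin{proof}
If $\mu<0$, this follows from $1\le\Sigma_N\le\Sigma_\infty<\infty$. Let $\mu\ge0$. Removing the drift by a change of measure, we get
$$
\E\,\Sigma_N^{-q}=e^{-\mu^2bN/2}\,\E\big[e^{\mu S_N}T^{-q}\big],\qquad T=\sum_{j=0}^Ne^{\gamma S_j}.
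$$
Since $T\ge e^{\gamma\overline S_N}$,
$$
e^{\mu S_N}T^{-q}\le e^{-(q\gamma-\mu)\overline S_N}e^{-\mu(\overline S_N-S_N)},
$$
where $q\gamma>\mu$. If $\mu=0$, we sum over the integer part of $\overline S_N$ and use \eqref{eq:b1}. If $\mu>0$, we also sum over the integer part of $\overline S_N-S_N$ and use \eqref{eq:b2}. This proves the upper bound.

For the lower bound, let $G=\{\overline S_N\le0\}$ if $\mu=0$, and $G=\{\overline S_N\le0,\ S_N\ge-1\}$ if $\mu>0$. Then $\PP(G)\ge c(1+N)^{-\beta}$. We split according to $-S_j\in[k,k+1)$ and apply the Markov property at time $j$. By \eqref{eq:b1} and \eqref{eq:b2},
$$
\E[T;G]\le C\sum_{j=0}^N\sum_{k\ge0}\frac{e^{-\gamma k}(1+k)^3}{(1+j)^{3/2}(1+N-j)^{\beta}}\le C(1+N)^{-\beta}.
$$
Thus $\E[T\mid G]\le C$, and Jensen's inequality gives $\E[e^{\mu S_N}T^{-q};G]\ge c\,\PP(G)$.
\end{proof}

Next we bound the negative moments of the mass of a small set, uniformly in the scale. The proof adapts a concentration argument of Talagrand, used for directed polymers in \cite{CH}. See \cite{GHSS} for related bounds with general reference measures.

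\begin{lemma}\label{lem:neg}
Let $0<\eps\le\rho\le1$ and $A'\ge1$. Let $O\subset D$ be a Borel set with $\operatorname{diam}O\le A'\rho$ and $\sigma(O)\ge\rho^d/A'$. Let $V$ be a field with $|C_V-\Lambda_\eps-\ln\rho|\le A'$ on $O\times O$. Then, for every $q>0$,
$$
\E\big(\rho^{-d}M_V(O)\big)^{-q}\le C(q,A').
$$
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $\rho^{-d}M_V$ to $O$, and let
$$
H(z)=\int_O(1+|C_V(z,z')|)\,\nu(\dd z').
$$
Choose $\kappa\in(0,1)$ with $\gamma^2(1+\kappa)<2d$, and fix $z\in O$. Put $J=\lfloor\ln(\rho/\eps)\rfloor$, $O_j=O\cap B(z,A'\rho e^{-j})$ for $0\le j\le J$, and $O_{J+1}=\emptyset$. Then $|C_V(z,\cdot)|\le j+C$ on $O_j\setminus O_{j+1}$, and $C_V\ge j-C$ on $O_j\times O_j$. By Proposition \ref{prop:kahane}, comparison with a constant field of variance $j$ gives
$$
\E\,\nu(O_j)^\kappa\le Ce^{-d\kappa j-\gamma^2\kappa(1-\kappa)j/2}.
$$
The Cameron--Martin theorem and the subadditivity of $s\mapsto s^\kappa$ now yield
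$$
\E\int_OH^\kappa\,\dd\nu\le C\sum_{j\ge0}(1+j)^\kappa e^{\kappa j(\gamma^2(1+\kappa)/2-d)}\le C.
$$

We have $\E\nu(O)\ge1/A'$. So there is a constant $L$ such that the restriction $\nu'$ of $\nu$ to $\{H\le L\}$ satisfies $\E\nu'(O)\ge1/(2A')$. Moreover $\nu'(O)\le L$, because $H\ge\nu(O)$. Therefore the event $G=\{\nu'(O)\ge1/(4A')\}$ has probability at least $1/(4A'L)$.

Write $V=\sum\omega_ih_i$, take $\omega\in G$, and let $\pi=\nu'/\nu'(O)$. Then
$$
\Big|\int h\,\dd\pi\Big|^2=\iint C_V\,\dd\pi\,\dd\pi\le\frac L{\nu'(O)}\le4A'L.
$$
For $v\in\ell^2$, Jensen's inequality shows that the value of $\nu(O)$ at $\omega+v$ is at least
$$
\nu'(O)\int e^{\gamma(v,h(z))}\pi(\dd z)\ge\frac1{4A'}\,e^{-2\gamma\sqrt{A'L}\,|v|}.
$$
By Borell's isoperimetric inequality \cite{Bor}, the complement of $G+\{v\in\ell^2:|v|\le u\}$ has probability at most $Ce^{-u^2/4}$. Hence $\PP(\nu(O)<ce^{-Cu})\le Ce^{-u^2/4}$ for all $u\ge0$, and the lemma follows.
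\end{proof}

We can now estimate the two-point function in \eqref{eq:CM}. This is a uniform version, up to constants, of the fusion estimate of \cite{BW}. Put
$$
\Phi(\rho)=\rho^{-d}r(\rho).
$$

\begin{theorem}\label{thm:two}
Let $Y$ be an $\eps$-field and let $q>q_*$. For all $x,y\in D$,
\begin{equation}\label{eq:two}
e^{\gamma^2C_Y(x,y)}\,\E(Z_Y^{x,y})^{-q}\le C\,\Phi(|x-y|\vee\eps).
\end{equation}
If $|x-y|\le\eps$, the left-hand side is also at least $c\,\Phi(\eps)$.
\end{theorem}

\begin{proof}
Let $t=\max(\Lambda_\eps(x,y),0)$. By \eqref{eq:exp} and \eqref{eq:field}, we have to compare $\E(Z_Y^{x,y})^{-q}$ with $(1+t)^{-\beta}e^{-\mu_+^2t/2}$.

For the upper bound, choose $b$ so that $e^{db/2}=2A^2$. For $0\le j\le N=\lfloor t/b\rfloor$, let $\rho_j=e^{-bj}$ and
$$
O_j=\{z\in D:\ e^{-b/2}\rho_j<|z-x|\le\rho_j\}.
$$
Then $\sigma(O_j)\ge\rho_j^d/(2A)$, $\eps\le\rho_j$ and $|x-y|\le C\rho_j$. Hence
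\begin{equation}\label{eq:annuli}
Z_Y^{x,y}\ge c\sum_{j=0}^Ne^{2\gamma^2bj}M_Y(O_j).
\end{equation}
Let $V_j$ be a copy of the field $Y-\sigma(O_j)^{-1}\int_{O_j}Y\,\dd\sigma$. For $z\in O_j$, the average of $\Lambda_\eps(z,\cdot)$ over $O_j$ is $bj+O(1)$, by \eqref{eq:reg}. Thus $C_{V_j}=\Lambda_\eps-bj+O(1)$ on $O_j\times O_j$. By Lemma \ref{lem:neg}, the variables $W_j=\rho_j^{-d}M_{V_j}(O_j)$ satisfy $\E W_j^{-q}\le C$.

Take $S,V_0,\dots,V_N$ independent, and set $Y'=S_j+V_j$ on $O_j$. For $i<j$, the distance between $O_i$ and $O_j$ is at least $c\rho_i$. Therefore $C_Y\le C_{Y'}+C$ on the union of the $O_j$. By \eqref{eq:annuli} and Proposition \ref{prop:kahane},
$$
\E(Z_Y^{x,y})^{-q}\le C\,\E\Big(\sum_{j=0}^Ne^{\gamma(S_j+\mu bj)}W_j\Big)^{-q},
$$
where we used $2\gamma^2-\gamma^2/2-d=\gamma\mu$. Given $S$, we apply Jensen's inequality with the weights $e^{\gamma(S_j+\mu bj)}/\Sigma_N$. This bounds the last expectation by $\max_j\E W_j^{-q}\cdot\E\Sigma_N^{-q}$, and Lemma \ref{lem:walk} gives \eqref{eq:two}.

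For the lower bound, let $|x-y|\le\eps$, $b=1$ and $N=\lfloor t\rfloor$. For $0\le j\le N$, let $D_j$ be the set where $\max(\Lambda_\eps(x,\cdot),0)$ has integer part $j$. These sets partition $D$, and
$$
\sigma(D_j)\le Ce^{-dj},\qquad Z_Y^{x,y}\le C\sum_{j=0}^Ne^{2\gamma^2j}M_Y(D_j).
$$
On $D_i\times D_j$ we have $C_Y\ge\min(i,j)-C$. By Proposition \ref{prop:kahane}, comparison with the field that equals $S_j$ on $D_j$ gives $\E(Z_Y^{x,y})^{-q}\ge c\,\E\Sigma_N^{-q}$. Lemma \ref{lem:walk} completes the proof.
\end{proof}

By \eqref{eq:reg} and \eqref{eq:exp},
\begin{equation}\label{eq:dom}
\Phi(|x-y|\vee\eps)\le|x-y|^{\zeta-d}\in L^1(\sigma\otimes\sigma).
\end{equation}
Taking $f=1$ and $\psi(z)=z^{p-2}$ in \eqref{eq:CM}, we conclude that all $\eps$-fields satisfy
\begin{equation}\label{eq:mom}
\E Z_Y^p\le C_p,\qquad-\infty<p<2-q_*.
\end{equation}
In particular, $Z>0$ almost surely.

The next theorem allows us to use test functions that are merely bounded. It is essential that the constant does not depend on the weight $w$.

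\begin{theorem}\label{thm:smooth}
For every integer $m\ge1$ and every $q\ge0$ there are $\eta_0,C>0$ with the following property. Let $Y$ be a field with $\eta(Y)\le\eta_0$, let $w$ be any Borel function bounded above and away from zero, and let $F=\ln\int_Dw\,\dd M_Y$. Then
$$
\big|\E\big[e^{-qF}\phi^{(j)}(F)\big]\big|\le C\|\phi\|_\infty\,\E e^{-qF},\qquad0\le j\le m,\quad\phi\in C_c^\infty(\R).
$$
\end{theorem}

\begin{proof}
Put $l=2m+1$, and let $\lambda_{(l)}$ denote the $l$-th largest eigenvalue of a symmetric matrix.

\emph{Step 1: choice of directions.} By \eqref{eq:reg}, the map $x\mapsto K(x,\cdot)$ is continuous from $D$ to $L^2(\sigma)$. So $K$ defines a compact positive semidefinite operator that maps $L^2(\sigma)$ into $C(D)$. Let $e_1,e_2,\dots$ be its orthonormal eigenfunctions with positive eigenvalues $\lambda_i$. They are continuous, and there are infinitely many because the kernel is unbounded. If $f$ is orthogonal to all $e_i$, then the continuous function $Kf$ vanishes on $D$. Hence every $K(x,\cdot)$ lies in the closed span of the $e_i$.

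We claim that, for some $k\ge l$, the map $u=(\sqrt{\lambda_i}\,e_i)_{i\le k}:D\to\R^k$ has the following property:
\begin{equation}\label{eq:conv}
0\text{ is not a convex combination of at most $l$ points of }u(D).
\end{equation}
Otherwise, by compactness, there is a probability measure $\pi$ supported on at most $l$ points of $D$ with $\int e_i\,\dd\pi=0$ for all $i$. The function $\int K(x,\cdot)\pi(\dd x)$ lies in the closed span of the $e_i$ and is orthogonal to each of them. It therefore vanishes $\sigma$-almost everywhere. This is impossible, since it tends to $+\infty$ at an atom of $\pi$.

Now let $\pi$ be a probability measure on $u(D)$ with mean zero. If its covariance matrix had rank less than $l$, its support would lie in a subspace of dimension $l-1$. Carath\'eodory's theorem would then contradict \eqref{eq:conv}. By weak compactness, there is thus $c>0$ such that
\begin{equation}\label{eq:dich}
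|\operatorname{mean}\pi|+\lambda_{(l)}(\operatorname{Cov}\pi)\ge c
\end{equation}
for all probability measures $\pi$ supported within distance $c$ of $u(D)$.

\emph{Step 2: reduction to $\R^k$.} The Gaussian vector $(\lambda_i^{-1/2}\int Ye_i\,\dd\sigma)_{i\le k}$ has covariance matrix $I+O(\eta_0)$. Its covariance with $Y(x)$ is $u(x)+O(\eta_0)$, uniformly in $x$. Multiplying it by the inverse square root of its covariance matrix, we obtain a standard normal vector $\xi$ and a decomposition
$$
Y(x)=\xi\cdot u_Y(x)+Y'(x),\qquad\sup_D|u_Y-u|\le C\eta_0,
$$
with $Y'$ independent of $\xi$. It suffices to prove the theorem conditionally on $Y'$. Then $F=\Psi(\xi)$, where
$$
\Psi(\xi)=\ln\int_De^{\gamma\xi\cdot u_Y(x)}\nu(\dd x)
$$
for some finite nonzero measure $\nu$. The derivatives of $\Psi$ are cumulants of $\gamma u_Y$ under a probability measure on $D$. So each derivative of positive order is bounded, uniformly in $\xi$ and $\nu$. For small $\eta_0$, \eqref{eq:dich} gives
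\begin{equation}\label{eq:dich2}
|\nabla\Psi|+\lambda_{(l)}(\nabla^2\Psi)\ge4c_1\quad\text{on }\R^k,
\end{equation}
with $c_1>0$ independent of $\nu$ and $Y$.

\emph{Step 3: the set where the gradient is small.} Let $B\subset\R^k$ be a ball of sufficiently small fixed radius. By \eqref{eq:dich2} at its centre, either $|\nabla\Psi|\ge c_1$ on $B$, or there is an $l$-dimensional subspace on which $\nabla^2\Psi\ge c_1$ at every point of $B$. In the second case,
$$
|\nabla\Psi(\xi)-\nabla\Psi(\xi')|\ge c_1|\xi-\xi'|
$$
whenever $\xi,\xi'\in B$ differ by an element of that subspace. In both cases, by Fubini's theorem, the set $B\cap\{|\nabla\Psi|\le s\}$ has Lebesgue measure at most $Cs^l$.

Let $G_0$ be the product of $e^{-q\Psi}$ and the standard normal density. We cover $\R^k$ by such balls with bounded overlap and use $|\Psi(\xi)-\Psi(0)|\le C|\xi|$. This gives
\begin{equation}\label{eq:small}
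\int_{\{|\nabla\Psi|\le s\}}(1+|\xi|)^mG_0\,\dd\xi\le Cs^l\int G_0\,\dd\xi,\qquad s>0.
\end{equation}

\emph{Step 4: integration by parts.} On $\{\nabla\Psi\ne0\}$ put $v=\nabla\Psi/|\nabla\Psi|^2$ and $G_{j+1}=-\operatorname{div}(vG_j)$. We have $|\partial^\alpha v|\le C|\nabla\Psi|^{-1-|\alpha|}$, and so by induction
$$
|\partial^\alpha G_j|\le C|\nabla\Psi|^{-2j-|\alpha|}(1+|\xi|)^{j+|\alpha|}G_0.
$$
Since $2m<l$, \eqref{eq:small} gives $\int|G_j|\le C\int G_0$ for $j\le m$. For $j<m$ and $\chi\in C_c^\infty(\R)$ we claim that
\begin{equation}\label{eq:ibp}
\int\chi'(\Psi)G_j\,\dd\xi=\int\chi(\Psi)G_{j+1}\,\dd\xi.
\end{equation}
Indeed, $\chi'(\Psi)=v\cdot\nabla(\chi\circ\Psi)$. Insert a smooth function of $|\nabla\Psi|/s$ that vanishes for $|\nabla\Psi|\le s$ and equals one for $|\nabla\Psi|\ge2s$, and integrate by parts. By \eqref{eq:small}, the term containing the gradient of this cutoff is $O(s^{l-2j-2})$. Letting $s\to0$ proves \eqref{eq:ibp}. Iterating, we obtain $\int\phi^{(j)}(\Psi)G_0=\int\phi(\Psi)G_j$, and the theorem follows.
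\end{proof}

\begin{corollary}\label{cor:dens}
For every covariance of the form \eqref{eq:K}, the variable $\ln Z$ has a $C^\infty$ density $f$ whose derivatives are all integrable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:smooth} to $X*\theta_\delta$ with $q=0$ and $w=1$, and let $\delta\to0$. We get $|\E\phi^{(j)}(\ln Z)|\le C_j\|\phi\|_\infty$ for every $j$. Thus every distributional derivative of the law of $\ln Z$ is a finite measure.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:smooth} is valid for every $\gamma>0$. Taking constant weights, we see that any $(0,\infty)$-valued limit in law of deterministic multiples of $Z_{X*\theta_\delta}$ has a smooth density. This applies in particular to critical chaos.
\end{remark}

\section{Error representation}\label{sec:rep}

Our class of test functions, denoted by $\TT$, consists of all $\varphi\in C^2(0,\infty)$ such that
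\begin{equation}\label{eq:test}
|\varphi''(z)|\le C(z^{-q_1}+z^{-q_2})\quad\text{for some }q_1,q_2>q_*.
\end{equation}
It contains $\ln z$, $e^{-\lambda z}$ for $\lambda>0$, and $z^p$ for $p<2-q_*$. The following identity is Kahane's interpolation formula \cite{Kah} combined with \eqref{eq:CM}; compare the trace formula in \cite[Theorem 4.3]{KP}.

\begin{theorem}\label{thm:rep}
Let $Y_0,Y_1$ be independent fields, let $Y_s=\sqrt{1-s}\,Y_0+\sqrt s\,Y_1$, and write $C_s=C_{Y_s}$. For $\varphi\in\TT$,
\begin{multline*}
\E\varphi(Z_{Y_1})-\E\varphi(Z_{Y_0})\\
=\frac{\gamma^2}2\int_0^1\!\!\iint(C_1-C_0)(x,y)\,e^{\gamma^2C_s(x,y)}\,\E\varphi''(Z_{Y_s}^{x,y})\,\sigma(\dd x)\sigma(\dd y)\,\dd s.
\end{multline*}
\end{theorem}

\begin{proof}
For $i=0,1$, replace the normal coefficients of $Y_i$ by independent Brownian motions at time $s_i$. Let $M$ be the chaos of the sum of the two resulting fields, whose covariance is $s_0C_0+s_1C_1$. In each variable $s_i$, the mass $M(D)$ is a continuous martingale with quadratic variation density $\gamma^2\iint C_i\,\dd M\dd M$. Its moments of all real orders are bounded on $[0,1]^2$. By It\^o's formula, $u(s_0,s_1)=\E\varphi(M(D))$ has the continuous partial derivatives
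$$
\partial_{s_i}u=\frac{\gamma^2}2\,\E\Big[\varphi''(M(D))\iint C_i\,\dd M\dd M\Big].
$$
Now integrate the derivative of $s\mapsto u(1-s,s)$ and apply \eqref{eq:CM}.
\end{proof}

\begin{corollary}\label{cor:rep}
Let $Y_0,Y_1$ be $\eps$-fields and let $\varphi\in\TT$. Then
\begin{equation}\label{eq:stab}
|\E\varphi(Z_{Y_1})-\E\varphi(Z_{Y_0})|\le C_\varphi\iint|C_1-C_0|(x,y)\,\Phi(|x-y|\vee\eps)\,\sigma(\dd x)\sigma(\dd y).
\end{equation}
Suppose in addition that, for some $\phi\in C_c^\infty(\R)$ and $j\ge0$,
\begin{equation}\label{eq:rough}
\varphi(z)=\phi^{(j)}(\ln z)\qquad\text{or}\qquad\varphi(z)=\int_0^z\phi(\ln s)\,\dd s.
\end{equation}
If $\eta(Y_0)$ and $\eta(Y_1)$ are small enough, depending on $j$ but not on $\phi$, then one may take $C_\varphi=C_j\|\phi\|_\infty$.
\end{corollary}

\begin{proof}
We may take $Y_0,Y_1$ independent. Every $Y_s$ is an $\eps$-field, so \eqref{eq:stab} follows from Theorems \ref{thm:rep} and \ref{thm:two}. In the two cases of \eqref{eq:rough} we have, respectively,
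$$
\varphi''(z)=z^{-2}\big(\phi^{(j+2)}-\phi^{(j+1)}\big)(\ln z)\qquad\text{and}\qquad\varphi''(z)=z^{-1}\phi'(\ln z).
$$
Since $\eta(Y_s)\le\max(\eta(Y_0),\eta(Y_1))$, Theorem \ref{thm:smooth} applies to $F=\ln Z_{Y_s}^{x,y}$. It gives
$$
|\E\varphi''(Z_{Y_s}^{x,y})|\le C\|\phi\|_\infty\,\E(Z_{Y_s}^{x,y})^{-q}
$$
with $q=2$ or $q=1$. Both values exceed $q_*$, so Theorem \ref{thm:two} applies again.
\end{proof}

The last lemma of this section lets us pass from regularized fields to $Z$.

\begin{lemma}\label{lem:limit}
Let $Y_\delta$ be $\delta$-fields whose covariances converge in $\sigma\otimes\sigma$-measure, as $\delta\to0$, to $K-R$ with $R$ bounded. For $\varphi\in\TT$,
$$
\limsup_{\delta\to0}|\E\varphi(Z_{Y_\delta})-\E\varphi(Z)|\le C_\varphi\sup|R|.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:test} and $q_*<1$, we have $|\varphi(z)|\le C(z^p+z^{-p'})$ for some $p<2-q_*$ and $p'>0$. So \eqref{eq:mom} gives uniform integrability, and $\E\varphi(Z_{X*\theta_\delta})\to\E\varphi(Z)$ by Proposition \ref{prop:Z}. The difference of the covariances of $X*\theta_\delta$ and $Y_\delta$ is uniformly bounded and tends to $R$ in measure. The claim follows from \eqref{eq:stab}, \eqref{eq:dom} and dominated convergence.
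\end{proof}

\section{The convergence result}\label{sec:conv}

We now return to the approximation \eqref{eq:Zeps}. The next two theorems together give \eqref{eq:main}.

\begin{theorem}\label{thm:upper}
Let $0<\gamma<\sqrt{2d}$, let Assumption \ref{hyp:1} hold, and let $r$ be given by \eqref{eq:r}. For every $\varphi\in\TT$,
\begin{equation}\label{eq:up1}
|\E\varphi(Z_\eps)-\E\varphi(Z)|\le C_\varphi\,r(\eps).
\end{equation}
Let $m\ge0$ be an integer and let $f$ be the density of $\ln Z$. For all sufficiently small $\eps$, the variable $\ln Z_\eps$ has a density $f_\eps\in W^{m,1}(\R)$, and
\begin{equation}\label{eq:up2}
d_{\mathrm{TV}}(Z_\eps,Z)+d_{\mathrm W}(Z_\eps,Z)+\|f_\eps-f\|_{W^{m,1}(\R)}\le C_m\,r(\eps).
\end{equation}
\end{theorem}

\begin{proof}
Both $X_\eps$ and $X_{\eps/2}$ are $\eps$-fields, and by Assumption \ref{hyp:1},
$$
|K_\eps-K_{\eps/2}|(x,y)\le C\Big(\frac\eps{|x-y|\vee\eps}\Big)^a.
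$$
We insert this in \eqref{eq:stab} and split the integral dyadically in $|x-y|$. By \eqref{eq:reg} and $a>\zeta$,
\begin{align*}
|\E\varphi(Z_\eps)-\E\varphi(Z_{\eps/2})|&\le C_\varphi\sum_{k\ge0}2^{-ak}r(2^k\eps)\\
&\le C_\varphi\,r(\eps)\sum_{k\ge0}2^{(\zeta-a)k}(1+k)^{3/2}\le C_\varphi\,r(\eps).
\end{align*}
We sum this over the scales $2^{-i}\eps$, $i\ge0$, using $r(2^{-i}\eps)\le2^{-\zeta i}r(\eps)$. By Lemma \ref{lem:limit} with $R=0$, we have $\E\varphi(Z_{2^{-i}\eps})\to\E\varphi(Z)$. This proves \eqref{eq:up1}.

Since $\eta(X_\eps)\to0$, Theorem \ref{thm:smooth} with $q=0$ shows that, for small $\eps$, the first $m+1$ derivatives of the law of $\ln Z_\eps$ are finite measures. Hence $f_\eps$ exists and belongs to $W^{m,1}$. By Corollary \ref{cor:rep}, the argument above gives \eqref{eq:up1} with $C_\varphi=C_m\|\phi\|_\infty$ for the functions \eqref{eq:rough} with $j\le m$. That is,
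$$
\Big|\int\phi\,\big(f_\eps^{(j)}-f^{(j)}\big)\Big|+\Big|\int_0^\infty\phi(\ln s)\big(\PP(Z_\eps>s)-\PP(Z>s)\big)\dd s\Big|\le C_m\|\phi\|_\infty\,r(\eps).
$$
The suprema of these two terms over $\|\phi\|_\infty\le1$ are $\|f_\eps^{(j)}-f^{(j)}\|_{L^1}$ and $d_{\mathrm W}(Z_\eps,Z)$. Since $d_{\mathrm{TV}}(Z_\eps,Z)=\frac12\|f_\eps-f\|_{L^1}$, we obtain \eqref{eq:up2}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\gamma<\sqrt{2d}$ and let Assumptions \ref{hyp:1} and \ref{hyp:2} hold. If $\varphi\in\TT$ and $\varphi''>0$, then for all sufficiently small $\eps$,
\begin{equation}\label{eq:low1}
\E\varphi(Z)-\E\varphi(Z_\eps)\ge c_\varphi\,r(\eps).
\end{equation}
Consequently $d_{\mathrm K}(Z_\eps,Z)$, $d_{\mathrm{TV}}(Z_\eps,Z)$ and $d_{\mathrm W}(Z_\eps,Z)$ are at least $c\,r(\eps)$ for small $\eps$.
\end{theorem}

\begin{proof}
We first restore the scales below $\eps$ by adding an independent field. For $0<\delta\le\eps$, let $\Pi_\delta$ be the operator that averages a function around $x$ with respect to the probability measure proportional to $(1-|x-y|/\delta)^+\sigma(\dd y)$. The kernel
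$$
\Delta^\delta=(\Pi_\delta\otimes\Pi_\delta)\Delta_\eps
$$
is a continuous covariance. Since $\Delta_\eps=\Lambda_0-\Lambda_\eps+O(1)$, it follows from \eqref{eq:reg} that
\begin{equation}\label{eq:Delta}
\Delta^\delta=\Lambda_\delta-\Lambda_\eps+O(1),
\end{equation}
uniformly in $\delta$ and $\eps$. The operators $\Pi_\delta\otimes\Pi_\delta$ are uniformly bounded on $L^2(\sigma\otimes\sigma)$ and converge to the identity on continuous functions. Hence $\Delta^\delta\to\Delta_\eps$ in $L^2(\sigma\otimes\sigma)$.

Let $V$ be a field with covariance $\Delta^\delta$, independent of $X_\eps$, and let $Z'=Z_{X_\eps+V}$. By \eqref{eq:Delta}, $X_\eps+V$ is a $\delta$-field, uniformly in $\eps$. Lemma \ref{lem:limit} therefore gives
\begin{equation}\label{eq:Zprime}
\limsup_{\delta\to0}|\E\psi(Z')-\E\psi(Z)|\le C_\psi\,\eps^a,\qquad\psi\in\TT.
\end{equation}
Note that $\eps^a=o(r(\eps))$.

Next we prove the lower bound for a power. Fix $1<p_-<p<p_+<2-q_*$. Nelson's hypercontractivity theorem \cite{Nel} states that the Ornstein--Uhlenbeck operator with correlation $\sqrt{p-1}$ is a contraction from $L^p$ to $L^2$. Acting on $Z'$ as a function of $V$, this operator replaces $V$ by $\sqrt{p-1}\,V$ in the definition of the chaos. Thus
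$$
\E[(Z')^p\mid X_\eps]^{2/p}\ge\iint e^{(p-1)\gamma^2\Delta^\delta}\,\dd M_\eps\dd M_\eps.
$$
By \eqref{eq:Delta} there is a constant $\kappa\in(0,1)$ such that $\Delta^\delta(x,y)\ge1$ whenever $|x-y|\vee\delta\le\kappa\eps$. Write $e^s=1+s+(e^s-1-s)$. The linear term has a nonnegative integral because $\Delta^\delta$ is a covariance, and the last term is nonnegative pointwise. So, for $\delta\le\kappa\eps$,
$$
\E[(Z')^p\mid X_\eps]\ge(Z_\eps^2+cI)^{p/2},\qquad I=(M_\eps\otimes M_\eps)\{|x-y|\le\kappa\eps\}.
$$
As $I\le Z_\eps^2$, the right-hand side is at least $Z_\eps^p+cZ_\eps^{p-2}I$. We take expectations, and use \eqref{eq:CM} and the lower bound of Theorem \ref{thm:two} with $q=2-p$. This gives
\begin{equation}\label{eq:power}
\E(Z')^p-\E Z_\eps^p\ge c\,\eps^d\Phi(\eps)=c\,r(\eps).
\end{equation}

It remains to transfer \eqref{eq:power} to $\varphi$. Since $\E[Z'\mid X_\eps]=Z_\eps$, the function
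$$
J(s)=\E(Z'-s)^+-\E(Z_\eps-s)^+=\E(s-Z')^+-\E(s-Z_\eps)^+
$$
is nonnegative. By Taylor's formula at $1$, every convex $\psi\in\TT$ satisfies
\begin{equation}\label{eq:J}
\E\psi(Z')-\E\psi(Z_\eps)=\int_0^\infty\psi''(s)J(s)\,\dd s.
\end{equation}
Let $\delta$ be small enough, depending on $\eps$. Then \eqref{eq:power}, together with \eqref{eq:up1} and \eqref{eq:Zprime} for $z^{p_\pm}$, gives
$$
\int_0^\infty s^{p-2}J(s)\,\dd s\ge c\,r(\eps),\qquad\int_0^\infty s^{p_\pm-2}J(s)\,\dd s\le C\,r(\eps).
$$
The part of the first integral outside $[1/L,L]$ is therefore at most
$$
C\,(L^{p_--p}+L^{p-p_+})\,r(\eps).
$$
So for a large $L$, independent of $\eps$ and $\delta$, we have $\int_{1/L}^LJ\ge c\,r(\eps)$. We apply \eqref{eq:J} to $\varphi$ and let $\delta\to0$. By \eqref{eq:Zprime},
$$
\E\varphi(Z)-\E\varphi(Z_\eps)\ge c\,r(\eps)\min_{[1/L,L]}\varphi''-C_\varphi\,\eps^a,
$$
which proves \eqref{eq:low1}. Finally, take $\varphi(z)=e^{-z}$. Then
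$$
c\,r(\eps)\le\int_0^\infty e^{-s}\big(\PP(Z\le s)-\PP(Z_\eps\le s)\big)\dd s.
$$
The integral is bounded by $d_{\mathrm W}$ and by $d_{\mathrm K}\le d_{\mathrm{TV}}$.
\end{proof}

\begin{remark}
We check the assumptions for the standard approximations.

\noindent(i) \emph{White noise cutoffs.} Let $K_\eps(x,y)=\int_1^{1/\eps}k(s(x-y))\,\dd s/s$, where $k$ is smooth, compactly supported and positive definite, with $k(0)=1$. Let $K$ be the same integral over $(1,\infty)$. Both assumptions hold for every $a$, with $R_\eps=0$. So \eqref{eq:main} holds in every dimension and for every subcritical $\gamma$.

\noindent(ii) \emph{Mollification.} Let $X_\eps=X*\theta_\eps$, where $\theta$ is even and as in Proposition \ref{prop:Z}, and suppose that $g\in C^2$. Taylor's formula gives the estimate in Assumption \ref{hyp:1} with $a=2$. It also shows that the contribution $R_\eps$ of $g$ to $K-K_\eps$ is $O(\eps^2)$. The contribution $\Delta_\eps$ of the logarithm is positive semidefinite. To see this, write
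$$
\ln\frac1{|x|}=\frac12\int_0^\infty\big(e^{-s|x|^2}-e^{-s}\big)\frac{\dd s}s.
$$
In $\Delta_\eps$ the constants cancel, and the Fourier transform of each Gaussian is multiplied by $1-|\widehat{\theta_\eps}|^2\ge0$. So \eqref{eq:main} holds whenever $\zeta<2$, and in particular for all subcritical $\gamma$ if $d\le2$. This includes circle averages of the Gaussian free field, with $D$ in the interior of its domain.

\noindent(iii) \emph{Fourier truncation.} Let $\sigma$ be normalized arc length on the unit circle, and let $g(x,y)=\ln^+|x|+\ln^+|y|$. On the circle, $K=\sum_{k\ge1}k^{-1}\cos k\vartheta$, where $\vartheta$ is the angle between $x$ and $y$. Let $K_\eps$ be the sum over $k\le1/\eps$. Summation by parts gives Assumption \ref{hyp:1} with $a=1>\zeta$, and Assumption \ref{hyp:2} holds with $R_\eps=0$. By \cite{Remy}, $Z$ has the law of $\mathcal E^{-\gamma^2/2}/\Gamma(1-\gamma^2/2)$, with $\mathcal E$ standard exponential. With $N$ modes, the distance to this law is of exact order $r(1/N)$.

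\noindent(iv) \emph{Lattice fields.} Extend a field on a grid of mesh $\eps$ by constants on the cells, and let $g$ be Lipschitz. The estimates in Assumption \ref{hyp:1} hold with $a=1$ as soon as they hold at the grid points. Theorem \ref{thm:upper} then applies if $\zeta<1$. This covers the discrete circular model of \cite{FB} for all subcritical $\gamma$, and planar lattice fields satisfying these estimates for $1<\gamma<2$. We claim no lower bound in this case.
\end{remark}

\end{document}
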